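\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\hl}{\hat\lambda}
\renewcommand{\arraystretch}{1.3}

\title{Three exact edge-inducibility results without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many $\kappa$-subsets of a large graph can span exactly $\ell$ edges? Bodn\'ar and Pikhurko answered this for eleven pairs $(\kappa,\ell)$, using computer-generated flag algebra certificates. We give self-contained proofs, checkable by hand, for three of these pairs: $(4,2)$, $(4,3)$ and $(5,4)$. In each we recover the full result, including stability and the structure of large extremal graphs. The other eight pairs are not treated.
\end{abstract}

\section{Introduction}

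For a graph $G$ of order $n$, let $\Lambda_{\kappa,\ell}(G)$ count the $\kappa$-sets of vertices that span exactly $\ell$ edges, and put $\lambda_{\kappa,\ell}(G):=\Lambda_{\kappa,\ell}(G)/\binom n\kappa$. Write $\Lambda_{\kappa,\ell}(n)$ and $\lambda_{\kappa,\ell}(n)$ for the maxima over graphs of order $n$. By averaging, $\lambda_{\kappa,\ell}(n)$ is non-increasing in $n$. Its limit $\lambda_{\kappa,\ell}$ is the \emph{edge-inducibility constant}, introduced by Alon, Hefetz, Krivelevich and Tyomkyn~\cite{AHKT}. Much of the later work concerns large $\kappa$; see Grebennikov and Kwan~\cite{GK} and the references there.

The main result of Bodn\'ar and Pikhurko~\cite{BP} determines $\lambda_{\kappa,\ell}$, together with the extremal and almost extremal graphs, for eleven pairs with $\kappa\le7$. Each upper bound comes from a semidefinite program in Razborov's flag algebras~\cite{R}, with one constraint for every graph on $N$ vertices. We know of no other proofs.

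We reprove the three cases in Table~\ref{ta:res} at full strength. They include both cases with $\kappa=4$. \textbf{This is only part of the main result of~\cite{BP}.} We have no new proof for its other eight pairs, or for its three results on the inducibility of $5$-vertex graphs. In the table, $T_{n_0,\dots,n_{m-1}}$ is the complete multipartite graph and $2F$ is the union of two disjoint copies of $F$.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c|c}
\hline
$(\kappa,\ell)$ & Construction & $\lambda_{\kappa,\ell}$ & Structure & $N$ in~\cite{BP} & Theorem\\ \hline\hline
$(4,2)$ & $2T_{n/6,n/6,n/6}$ & $1/2$ & perfect stability & 7 & \ref{th:42}\\
$(4,3)$ & $2K_{n/2}$ or $T_{n/2,n/2}$ & $1/2$ & stability, exact result & 6 & \ref{th:43}, \ref{th:43stab}, \ref{th:43exact}\\
$(5,4)$ & $2K_{n/2}$ & $5/8$ & perfect stability & 5 & \ref{th:54}\\ \hline
\end{tabular}
\caption{The cases proved here.}\label{ta:res}
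\end{table}

All three upper bounds come from looking at triples that span one or two edges.
\begin{itemize}
\item For $(4,2)$, we weight each one-edge triple by the reciprocal of the number of choices made in building it. This reduces the problem to one inequality at an induced $2K_2$. Such weights go back to Pippenger and Golumbic~\cite{PG}; see also Kr\'al', Norin and Volec~\cite{KNV}.
\item For $(4,3)$, an identity reduces the problem to an upper bound on the density of induced $4$-vertex paths.
\item For $(5,4)$, we use a weighted form of Goodman's count~\cite{G}.
\end{itemize}
The last two arguments are sums of squares in the spirit of~\cite{R}, but they are small enough to be written out. We also shorten the passage from stability to the exact result for $(4,3)$. No result of~\cite{BP} is assumed.

\section{Preliminaries}

We drop the subscripts $\kappa,\ell$ when they are clear, and call a $\kappa$-set \emph{good} if it spans $\ell$ edges. Asymptotic statements refer to sequences of graphs with $n\to\infty$. Such a sequence is \emph{almost extremal} if $\lambda(G)=\lambda_{\kappa,\ell}+o(1)$.

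The \emph{measure} of a vertex set $A$ is $|A|/n$, and $d(v)$ is the measure of the neighbourhood $\Gamma(v)$. Random vertices are uniform and independent, and a repeated vertex is treated as two non-adjacent twins. Let $\hl(G)=\lambda(G)+O(1/n)$ be the probability that $\kappa$ random vertices span $\ell$ edges.

A triple is \emph{mixed} if it spans one edge (a \emph{co-cherry}) or two edges (a \emph{cherry}). Its \emph{apex} is the vertex adjacent to both or neither of the other two, and those two form its \emph{base}. The \emph{paw} is a triangle with a pendant edge. Its complement, the \emph{co-paw}, is a cherry plus an isolated vertex.

\subsection{Perfect stability}

A \emph{pattern} $B$ is a graph on $\{0,\dots,m-1\}$ with loops allowed. A \emph{blowup} of $B$ has parts $V_0,\dots,V_{m-1}$, and distinct vertices of $V_i$ and $V_j$ are adjacent exactly when $ij\in E(B)$. Given a partition of $V(G)$, a pair is \emph{wrong} if $G$ and the corresponding blowup disagree on it.

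The problem is \emph{perfectly $B$-stable} if, for some $C$, every $G$ of order $n\ge C$ can be turned into a blowup of $B$ by at most $C(\lambda(n)-\lambda(G))n^2$ changes of adjacency. In particular, all large extremal graphs are then blowups of $B$.

Our patterns are $2K_3$ and two isolated loops. In both, distinct vertices have distinct neighbourhoods. Let $H_n$ be the balanced blowup of order $n$. For $p\in[0,1]^m$, add a vertex joined to a $p_i$-fraction of each $V_i$, and let $g(p)$ be the limiting probability that it forms a good set with $\kappa-1$ random vertices of $H_n$. Consider three conditions.
\begin{itemize}
\item[(S)] Every almost extremal $G$ is within $o(n^2)$ changes of $H_n$.
\item[(V)] The maximisers of $g$ are exactly the indicator vectors of the $m$ neighbourhoods in $B$.
\item[(F)] Changing any one adjacency in $H_n$ decreases $\Lambda$ by $\Omega(n^{\kappa-2})$.
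\end{itemize}
Note that (S) makes the uniform part ratios the only optimal ones. The next lemma is a version of a criterion of Pikhurko, Slia\v can and Tyros~\cite[Theorem~5.8]{PST}. We include a proof.

\begin{lemma}\label{lm:loc}
\begin{itemize}
\item[(a)] Assume (V). Suppose that $G$ is within $o(n^2)$ changes of $H_n$, and that changing the neighbourhood of one vertex can raise $\Lambda(G)$ by only $o(n^{\kappa-1})$. Then $V(G)$ has a partition into parts of size $n/m+o(n)$ in which every vertex lies in $o(n)$ wrong pairs.
\item[(b)] Conditions (S), (V) and (F) imply perfect $B$-stability.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a balanced partition with $o(n^2)$ wrong pairs, and let $p(u)$ list the fractions of the parts adjacent to $u$. Uniformly in $u$, the number of good sets containing $u$ is $(g(p(u))+o(1))\binom n{\kappa-1}$. Hence $g(p(u))=\max g-o(1)$. By compactness, $p(u)$ is $o(1)$-close to the indicator vector of some $\Gamma_B(i)$. Put $u$ into $V_i$. Every vertex that moves had $\Omega(n)$ wrong pairs, so only $o(n)$ vertices move.

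(b) We claim that there is $c>0$ with the following property. If $G$ is large, is not a blowup, and has $\lambda(G)\ge\lambda_{\kappa,\ell}-c$, then some $k\ge1$ changes raise $\Lambda(G)$ by at least $ckn^{\kappa-2}$.

Otherwise take counterexamples with $c\to0$. By (S), part (a) applies to them. Pick a wrong pair for the resulting partition. Only $o(n^{\kappa-2})$ of the $\kappa$-sets containing it contain another wrong pair. By (F), correcting it gains $\Omega(n^{\kappa-2})$, a contradiction.

Iterating the claim reaches a blowup after at most $(\Lambda(n)-\Lambda(G))/(cn^{\kappa-2})$ changes. If instead $\lambda(G)<\lambda_{\kappa,\ell}-c$, then $\lambda(n)-\lambda(G)>c$ and the required bound is trivial.
\end{proof}

\section{Computer-free results}

\subsection{The $(4,2)$-problem}

\begin{theorem}\label{th:42}
We have $\lambda_{4,2}=1/2$. For $B=2K_3$, condition (S) holds and the problem is perfectly $B$-stable.
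\end{theorem}

For an edge $e=ab$, let $Z_e$ be the set of vertices with no neighbour in $e$, and let $z_e$ be its measure. Put $d_e:=(d(a)+d(b))/2$. For $k\in Z_e$, let $M_k$ be the measure of $\Gamma(k)\cap Z_e$, and let $q_k$ be the measure of the non-neighbours of $k$ that have exactly one neighbour in $e$. Define
\[
A_k:=\frac1{6d_ez_e}-2q_k .
\]
The set of vertices with exactly one neighbour in $e$ has measure $m_e$, where $d_e+m_e/2=1-z_e$. Hence $12d_em_ez_e\le6z_e(1-z_e)^2\le8/9$, and
\begin{equation}\label{eq:A}
A_k\ge\frac1{6d_ez_e}-2m_e\ge\frac1{54}.
\end{equation}

In an induced $2K_2$, define $A_v$ and $M_v$ for each vertex $v$ with respect to the edge that avoids $v$. Set $\Theta:=\frac14\sum_v A_v/M_v$. This is a continuous function, with values in $(0,\infty]$, of the measures of the sixteen classes of vertices given by adjacency to the $2K_2$.

\begin{lemma}\label{lm:Theta}
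For any values of the sixteen measures, $\Theta\ge1$. Equality implies that $z_e=1/2$ for both edges and $M_v=d(v)=1/3$ for all four vertices.
\end{lemma}

\begin{proof}
Let the edges be $e=ab$ and $e'=kl$. We may assume that all $M_v$ are positive. Introduce the following measures:
\begin{itemize}
\item $s$ and $s'$, for the vertices with neighbours only in $e$ and only in $e'$, respectively;
\item $w$, for the vertices with no neighbour in either edge;
\item $u$, for the vertices with exactly one neighbour in each edge.
\end{itemize}
Put $M:=(M_a+M_b)/2$, $M':=(M_k+M_l)/2$ and $\alpha:=1-s-s'-w-u/2\ge u/2$. Then $z_e=s'+w$ and $d_e\le M+\alpha$, and symmetrically for $e'$.

The vertices with one neighbour in $e$ and none in $e'$ have measure $2(s-M)$. So $A_k$ and $A_l$ are both at least $A^-:=1/(6d_ez_e)-4(s-M)-2u$, and their sum is $2A^-+2u$. Also $A^->0$ by the second inequality in~\eqref{eq:A}. By Cauchy--Schwarz,
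\begin{equation}\label{eq:CS1}
\frac{A_k}{M_k}+\frac{A_l}{M_l}\ge\frac{(\sqrt{A_k}+\sqrt{A_l})^2}{2M'}\ge\frac{2A^-+u}{M'}.
\end{equation}
Add the symmetric inequality and apply Cauchy--Schwarz again. With $\mu:=M+M'$, this gives
\begin{equation}\label{eq:CS2}
2MM'(\Theta-1)\ge\frac{M}{6d_ez_e}+\frac{M'}{6d_{e'}z_{e'}}-T\ge\frac{\mu^2}{6D}-T,
\end{equation}
where
\begin{align*}
T&:=4M(s-M)+4M'(s'-M')+2MM'+\tfrac32u\mu,\\
D&:=M(M+\alpha)(s'+w)+M'(M'+\alpha)(s+w).
\end{align*}

Put $\nu:=\mu+\alpha$, $y:=\sqrt{3\nu/2}$ and $K:=(T+4D/\nu)/\mu$. The AM--GM inequality gives $6TD\le\mu^2(yK/2)^2$, so it suffices to show that $yK\le2$. Write $\sigma:=s+s'$, $\zeta:=\sigma+2w$ and $\Delta:=M-M'$. Then
\begin{align*}
T&=\mu\left(2\sigma+\tfrac32u-\tfrac32\mu\right)-\tfrac52\Delta^2+2\Delta(s-s'),\\
4D&=\zeta(\mu^2+2\alpha\mu+\Delta^2)-2\nu\Delta(s-s').
\end{align*}
The terms with $s-s'$ cancel in $K$, so $K$ is an affine function of $\Delta^2\in[0,\mu^2]$. We check the two endpoints.

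At $\Delta^2=\mu^2$ we have $K=4(\sigma+w)+\frac32u-4\mu\le4(1-\nu)$. Thus $yK\le4y(1-\frac23y^2)\le\frac43\sqrt2<2$.

At $\Delta=0$, using $\zeta\le1-\alpha+w$, we have
\[
K=3-y^2-w-\tfrac32\alpha+\frac{\zeta\alpha}\nu\le3-y^2+\frac{\alpha(1-y^2-\alpha)}{\nu}-\frac{w\mu}\nu .
\]
Note that $y(3-y^2)=2-(1-y)^2(2+y)$. There are three ranges of $y$.
\begin{itemize}
\item If $y\le1/2$, then $\alpha\le\nu$ gives $K<4$, so $yK<2$.
\item If $1/2<y<1$, then $y\alpha(1-y^2-\alpha)/\nu\le3(1-y^2)^2/(8y)<(1-y)^2(2+y)$, because $3<10y+5y^2$. Again $yK<2$.
\item If $y\ge1$, then $yK\le2$, with equality only if $y=1$ and $\alpha=w=0$.
\end{itemize}

So $\Theta\ge1$, and equality forces $\alpha=w=0$ and $M=M'=1/3$. In that case no vertex has neighbours in both edges, so $d(v)=M_v$ for each $v$, and $A_k=A_l$. Equality in~\eqref{eq:CS1} now gives $M_k=M_l=1/3$, and likewise $M_a=M_b=1/3$. Equality in~\eqref{eq:CS2} gives $z_e=z_{e'}=1/2$.
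\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:42}]
Let $\int$ denote expectation over random $a,b,k$, restricted to the event that $e=ab$ is an edge and $k\in Z_e$. The good graphs are $2K_2$ and the co-paw, with $3$ and $12$ labelled copies respectively. Hence $\hl(G)=3\int(M_k+2q_k)$.

Since $1/d_e\le\frac12(1/d(a)+1/d(b))$, summing over $k$ and then over the edges at each vertex gives $\int1/(d_ez_e)\le1$. Let $\int'$ denote expectation over random $a,b,k,l$, restricted to induced copies of $2K_2$ with edges $ab,kl$. Then
\begin{equation}\label{eq:42}
\frac16-\frac{\hl(G)}3\ge\int(A_k-M_k)=\int_{M_k=0}A_k+\int'(\Theta-1)\ge0 .
\end{equation}
For the middle step, we spread $A_k-M_k$ evenly over the neighbours $l$ of $k$ in $Z_e$ and then averaged over the symmetries of $2K_2$. This proves the upper bound.

\emph{Lower bound and (F).} A random pair of $H_n$ lies in one part, is an edge, or joins the two components, with limiting probabilities $\frac16,\frac13,\frac12$. Two further random vertices complete it to a good set with limiting probabilities $\frac13,\frac12,\frac59$ respectively. So $\lambda(H_n)\to\frac1{18}+\frac16+\frac5{18}=\frac12$. If the adjacency of the pair is changed, these three probabilities drop to $\frac16,\frac29,\frac29$. This is (F).

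\emph{Condition (S).} Call a co-cherry with base $e$ and apex $k$ \emph{$\e$-standard} if $z_e$ is within $\e$ of $1/2$ and both $M_k$ and $d(k)$ are within $\e$ of $1/3$. By Lemma~\ref{lm:Theta} and compactness, there is $\eta=\eta(\e)>0$ such that every $2K_2$ containing a non-standard co-cherry has $\Theta\ge1+\eta$. For such a $2K_2$ we have $A_k/M_k\le4(1+1/\eta)(\Theta-1)$. So~\eqref{eq:A} and~\eqref{eq:42} show that
\begin{equation}\label{eq:std}
\text{the co-cherries that are not $\e$-standard have density at most }C_\e\big(\tfrac12-\hl(G)\big).
\end{equation}

Let $G$ be almost extremal. It has $\Omega(n^3)$ co-cherries, and all but $o(n^3)$ of them are $o(1)$-standard. Choose an edge $e$ for which almost every apex $k\in Z_e$ gives a standard co-cherry. Then $U_0:=Z_e$ and $U_1:=V(G)\setminus Z_e$ have measure $\frac12+o(1)$, there are $o(n^2)$ edges between them, and almost all vertices of $U_0$ have $d=\frac13+o(1)$.

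Almost every edge $f$ inside $U_i$ forms a standard co-cherry with almost every vertex of $U_{1-i}$. Taking $i=0$ shows that almost all vertices of $U_1$ also have $d=\frac13+o(1)$. Moreover $z_f=\frac12+o(1)$, so each $U_i$ spans only $o(n^3)$ co-cherries.

Hence the non-neighbours in $U_i$ of a typical vertex of $U_i$ form a set of measure $\frac16+o(1)$ that spans $o(n^2)$ edges. By the degrees, this set is almost completely joined to the rest of $U_i$. Extracting three such sets from each $U_i$ proves (S).

\emph{Condition (V).} By symmetry, $g=1/2$ at the six neighbourhood vectors. Suppose that $g(p)\ge1/2$, and let $u$ be the corresponding new vertex. Adding $\delta n$ non-adjacent twins of $u$ to $H_n$ gives a graph with $\hl\ge\frac12-O(\delta^2)-o(1)$.

Disregard those sets $V_i\cap\Gamma(u)$ and $V_i\setminus\Gamma(u)$ whose limiting measure is zero. Then every kind of co-cherry made of one twin and two old vertices has density $\Omega(\delta)$ if it occurs at all. Letting $\delta\to0$ in~\eqref{eq:std}, we see that all co-cherries containing $u$ are $0$-standard in the limit.

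Since $g(p)>0$, the vertex $u$ lies in some co-cherry. If it lies in a base, then its non-neighbours have measure at least $1/2$, so they meet two parts of one component. Thus in either case $u$ is the apex of some co-cherry. Hence $d(u)=1/3$, and $u$ has no neighbours in one of the components. For any neighbour $b$ of $u$, that component already accounts for all of $z_{ub}=1/2$, so $u$ is adjacent to the whole part containing $b$. Therefore $\Gamma(u)$ consists of two parts of one component, which proves (V).

Lemma~\ref{lm:loc} completes the proof.
\end{proof}

\subsection{The $(4,3)$-problem}

Let $P$, $Q$ and $Y$ be the probabilities that four random vertices span, respectively, the path $P_4$, a paw or co-paw, and a graph with $1$ or $5$ edges. Give edges the sign $+1$ and non-edges the sign $-1$, and let $\rho$ be the expected sign of a random pair.

\begin{theorem}\label{th:43}
Every graph $G$ satisfies $\hl_{4,3}(G)\le\frac12-\frac{\rho^2}2-\frac Y9$. Hence $\lambda_{4,3}=1/2$, attained by $2K_{n/2}$ and by $T_{n/2,n/2}$.
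\end{theorem}

\begin{proof}
For four vertices, multiply the two signs in each perfect matching and add the three products. The expectation of this sum is $3\rho^2$. Its value is
\begin{itemize}
\item $-3$ for $K_{1,3}$ and its complement;
\item $-1$ for the paw and the co-paw;
\item $1$ for $P_4$ and for the graphs with $1$ or $5$ edges;
\item $3$ for all other graphs.
\end{itemize}
Therefore $3(1-2\hl)=3\rho^2+2Y+4(Q-P)$, and the bound follows from Lemma~\ref{lm:P4} below. In both constructions, the good sets are those split $3+1$ between the parts, and these have density $\frac12+o(1)$.
\end{proof}

\begin{lemma}\label{lm:P4}
Every graph satisfies $P\le Q+Y/3$.
\end{lemma}

\begin{proof}
In this proof, a sum over $j$-sets means a sum over ordered $j$-tuples, each with weight $1/(j!\,n^j)$. For a co-cherry $\tau$ with base $ab$ and apex $k$, define five measures by the neighbourhood in $\tau$ of a further vertex:
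\[
r:\{a,k\},\qquad r':\{b,k\},\qquad q:\{a\}\text{ or }\{b\},\qquad y:\emptyset,\qquad x:\{a,b\}.
\]
For a cherry, use the same definition with neighbours replaced by non-neighbours. The vertices counted by $R:=r+r'$ are exactly those that extend $\tau$ to an induced $P_4$.

A paw or co-paw is counted twice in $\sum_\tau q$, and a graph with $1$ or $5$ edges is counted twice in $\sum_\tau y$. Thus
\begin{equation}\label{eq:Phi}
\frac{2Q+2Y/3}{4!}=\sum_\tau\Big(q+\frac y3\Big)\ge4\sum_\tau\Big[R(1-R)\Big(q+\frac y3\Big)-x(r-r')^2\Big]=4\sum_S\Phi(S),
\end{equation}
where $S$ ranges over induced copies of $P_4$ and
\[
\Phi(S):=\sum_{v\in S}\Big[\Big(q_v+\frac{y_v}3\Big)(1-r_v-r_v')+x_v(r_v'-r_v)\Big].
\]
Here the subscript $v$ refers to the triple $\tau_v:=S-v$, with its base labelled so that $v$ itself is counted by $r_v$. The last equality in~\eqref{eq:Phi} uses $r(r'-r)+r'(r-r')=-(r-r')^2$. It remains to prove that $\sum_S(2\Phi(S)-1)\ge0$.

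Label $S$ by $\mathbb Z_4$ so that its edges are $01,13,32$. Then $v\mapsto v+1$ is an isomorphism from $S$ to its complement. Table~\ref{ta:types} lists the sixteen types of a further vertex, and shows which measure each type contributes to in each triple. The rows for $v\ne0$ are obtained by repeatedly shifting the neighbourhood by $1$ and complementing it. Note that $o_v$ and $o_{v+2}$ are the same type.

\begin{table}[h]
\centering
\begin{tabular}{c|c|cccc}
\hline
Type & Neighbourhood when $v=0$ & $\tau_v$ & $\tau_{v+1}$ & $\tau_{v+2}$ & $\tau_{v+3}$\\ \hline\hline
$b_v$ & $\{0,1\}$ & $r$ & -- & $q$ & $x$\\
$f_v$ & $\{1\}$ & $r$ & $y$ & $x$ & $q$\\
$h_v$ & $\{2\}$ & $r'$ & $q$ & -- & --\\
$o_v$ & $\{0,1,2,3\}$ & $y$ & -- & $y$ & --\\
$\beta$ & $\{1,3\}$ & $q$ & $q$ & $q$ & $q$\\
$t$ & $\{0,2\}$ & $r'$ & $r'$ & $r'$ & $r'$\\ \hline
\end{tabular}
\caption{Vertices relative to the path $0,1,3,2$.}\label{ta:types}
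\end{table}

We use the same symbols for the measures of the types, and write $f,h,o$ for the totals of their rows. Then $r_v=b_v+f_v$ and $r_v'=t+h_v$.

First consider the $q$- and $x$-entries in the first three rows. A vertex of type $b_v$ or $f_v$ contributes at least $1-r_{v+2}-r_{v+3}-h_{v+2}-h_{v+3}$ to $\Phi$, because $t$ cancels. A vertex of type $h_v$ contributes $1-t-r_{v+1}-h_{v+1}$. Put $u_v:=r_v+h_{v+1}$ and $\sigma:=\sum_vu_v=1-t-o-\beta$. Together these entries contribute at least
\[
\sigma-th-\sum_vu_v(u_{v+2}+u_{v+3})\ge\sigma-th-\frac{\sigma^2}2=\frac12-\frac{(t+o+\beta)^2}2-th .
\]
Here we used that the sum over $v$ equals $2u_0u_2+2u_1u_3+(u_0+u_2)(u_1+u_3)\le\sigma^2/2$.

For the remaining entries we use $1-r_v-r_v'\ge o+\beta+f-f_v$ and $\sum_vf_vf_{v+1}\le f^2/4$. They contribute at least
\[
\beta(4o+4\beta+3f)+\frac o3(2o+2\beta+f)+\frac f3\Big(o+\beta+\frac34f\Big).
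\]
Adding the two bounds gives
\[
2\Phi-1\ge-t^2-2t(o+\beta+h)+\Big[\frac{o^2}3+7\beta^2+\frac{f^2}2+\frac{22}3o\beta+\frac43of+\frac{20}3\beta f\Big].
\]
Let $L:=\frac12o+2\beta+\frac23f$. Comparing coefficients, the bracket is at least $L^2$, and $L^2\ge4tL-4t^2$. Hence
\[
2\Phi(S)-1\ge t\,J(S),\qquad\text{where }J(S):=6\beta+\tfrac83f-2h-5t .
\]

The vertices of type $t$ are those that extend $S$ to an induced $5$-cycle. So $\sum_St\,J(S)=\sum_C\sum_{S\subset C}J(S)$, where $C$ ranges over induced $5$-cycles. We check that every vertex contributes non-negatively to the inner sum. The rows of Table~\ref{ta:types} are invariant under complementation, so we may assume that the vertex has at most two neighbours in $C$.
\begin{center}
\begin{tabular}{l|c|c}
Neighbours in $C$ & Types for the five paths & Contribution\\ \hline
none & $o,o,o,o,o$ & $0$\\
one & $o,h,h,f,f$ & $16/3-4$\\
two, adjacent & $h,h,b,b,\beta$ & $6-4$\\
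two, non-adjacent & $t,f,f,b,b$ & $16/3-5$
\end{tabular}
\end{center}
All four contributions are non-negative, which proves the lemma.
\end{proof}

\subsection{The $(5,4)$-problem}

\begin{theorem}\label{th:54}
We have $\lambda_{5,4}=5/8$. For the pattern $B$ consisting of two isolated loops, condition (S) holds and the problem is perfectly $B$-stable.
\end{theorem}

\begin{proof}
Let $\tau$ be a mixed triple with base $\{a,b\}$. For a further vertex $u$, let $x(u):=|\Gamma(u)\cap\{a,b\}|-1$. Assign to $u$ a class and a vector $\psi(u)$ according to its neighbours in $\tau$.
\begin{center}
\begin{tabular}{c|l|c||c|l|c}
\multicolumn{3}{c||}{$\tau$ is a co-cherry} & \multicolumn{3}{c}{$\tau$ is a cherry}\\ \hline
$\mathsf A$ & neither $a$ nor $b$ & $(-1,0)$ & $\mathsf N$ & none & $1$\\
$\mathsf B$ & both $a$ and $b$ & $(1,0)$ & $\mathsf K$ & the apex only & $0$\\
$\mathsf Q_a,\mathsf Q_b$ & $a$ only, $b$ only & $(-\frac12,\pm\frac12)$ & $\mathsf O$ & exactly one of $a,b$ & $-\frac12$\\
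$\mathsf R$ & the apex and one of $a,b$ & $(\frac35,0)$ & $\mathsf T$ & both $a$ and $b$ & $-1$
\end{tabular}
\end{center}
In a $5$-vertex graph, give each mixed triple the weight
\[
\tfrac12\big(1+x(u)x(v)\big)-\langle\psi(u),\psi(v)\rangle,
\]
where $u,v$ are the other two vertices. Let $W$ be the total weight. The non-zero weights are
\begin{gather*}
\mathsf{AB}=\mathsf{BQ}=\mathsf{NK}=\mathsf{NO}=\mathsf{NT}=\mathsf{KK}=1,\qquad
\mathsf Q_a\mathsf Q_b=\mathsf{KO}=\tfrac12,\qquad \mathsf{OO}=\tfrac14,\\
\mathsf{AR}=\tfrac{11}{10},\qquad\mathsf{QR}=\tfrac45,\qquad\mathsf{RR}=\tfrac7{50},\qquad\mathsf{BR}=-\tfrac1{10}.
\end{gather*}
Each of the six good graphs has $W\ge6$, as the following list shows ($+K_1$ denotes an added isolated vertex).
\begin{center}
\begin{tabular}{l|l|c}
Graph & Non-zero terms & $W$\\ \hline
$K_3+K_2$ & $6\mathsf{AB}$ & $6$\\
$K_{1,4}$ & $6\mathsf{KK}$ & $6$\\
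$C_4+K_1$ & $4\mathsf Q_a\mathsf Q_b+4\mathsf{NT}$ & $6$\\
$\text{paw}+K_1$ & $2\mathsf{AB}+2\mathsf{BQ}+2\mathsf{NO}$ & $6$\\
$P_5$ & $2\mathsf{AR}+2\mathsf{QR}+\mathsf{OO}+2\mathsf{NO}$ & $6.05$\\
$K_{1,3}$ with one edge subdivided & $2\mathsf{AR}+2\mathsf{QR}+\mathsf{OO}+2\mathsf{KO}+\mathsf{NK}$ & $6.05$
\end{tabular}
\end{center}

Every other graph has $W\ge0$. Indeed, a graph with a term $\mathsf{BR}$ consists of an induced path $a,b,v,k$ and a vertex $u$ adjacent to $a$ and $b$. Each of these four graphs has exactly two terms $\mathsf{BR}$. Each also has a term $\mathsf{OO}$, at the cherry $a,u,k$ if $uk$ is an edge and at the cherry $b,v,k$ otherwise. So $W\ge\frac14-\frac15>0$.

Now take five random vertices, and put $\xi_v:=2d(v)-1$ and $\Psi_\tau:=\E_u\psi(u)$. Given a mixed triple $\tau$, the mean of $x(u)$ is $(\xi_a+\xi_b)/2$. So the expected weight of $\tau$ is at most
\[
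\tfrac14(1+\xi_a^2)+\tfrac14(1+\xi_b^2)-|\Psi_\tau|^2 .
\]
A vertex $v$ together with two random vertices forms a mixed triple having $v$ in its base with probability $2d(v)(1-d(v))=(1-\xi_v^2)/2$. There are ten triples, each with three positions for $v$, so
\begin{equation}\label{eq:54}
6\hl(G)\le\E W\le\frac{15}4\big(1-\E\,\xi_v^4\big)-10\,\E\big[\mathbf 1_{\tau\text{ mixed}}\,|\Psi_\tau|^2\big].
\end{equation}
Thus $\lambda_{5,4}\le5/8$. Equality holds because the good sets of $H_n=2K_{n/2}$ are those split $3+2$.

\emph{Condition (S).} Let $G$ be almost extremal. By~\eqref{eq:54}, almost all vertices have $d=\frac12+o(1)$, and all but $o(n^3)$ cherries have $\Psi_\tau=o(1)$. For a cherry, $\Psi_\tau$ is the measure of the class $\mathsf N$ minus $(d(a)+d(b))/2$. So for all but $o(n^3)$ cherries, the three neighbourhoods and their union all have measure $\frac12+o(1)$.

For such a cherry with apex $k$ we have $|\Gamma(k)\setminus\Gamma(a)|=o(n)$, which leaves only $o(n)$ choices for $b$ once $a$ and $k$ are fixed. Hence $G$ has only $o(n^3)$ cherries. The neighbourhood of a typical vertex is therefore almost a clique of order $n/2$, and the degrees force (S).

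\emph{Condition (F).} Every $5$-set of $H_n$ spans $4$, $6$ or $10$ edges. So changing a pair destroys all $\Omega(n^3)$ good sets containing it and, by parity, creates none.

\emph{Condition (V).} Put $a:=1-p_0$ and $b:=1-p_1$. Then
\[
g(p)=\tfrac38\pi+\tfrac14\big[(a+b)^3-4ab(a^2+b^2)\big],
\]
where $\pi$ is the probability of having exactly two neighbours among two random vertices from each clique. We have $\pi=1$ exactly when $\{a,b\}=\{0,1\}$, and then the bracket equals $1$. It remains to show that the bracket never exceeds $1$.

This is clear if $a+b\le1$. Suppose that $a+b=1+c$ with $c\ge0$. Then $ab\ge c$, and $ab(a^2+b^2)$ increases with $ab$ when $a+b$ is fixed. So the bracket is at most $(1+c)^3-4c(1+c^2)=1-c(1-3c+3c^2)\le1$.

Lemma~\ref{lm:loc} completes the proof.
\end{proof}

\section{Almost extremal and extremal graphs for the $(4,3)$-problem}

The next proof carries out a suggestion made in~\cite{BP}, namely to start from a typical homogeneous $4$-set.

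\begin{theorem}\label{th:43stab}
Every almost extremal graph for the $(4,3)$-problem is within $o(n^2)$ changes of $2K_{n/2}$ or $T_{n/2,n/2}$.
\end{theorem}

\begin{proof}
Theorem~\ref{th:43} gives $\rho=o(1)$ and $Y=o(1)$. By Ramsey's theorem and averaging, we may assume, after complementing if necessary, that $G$ has $\Omega(n^4)$ copies of $K_4$. By Markov's inequality, we can choose a copy $K$ such that only $o(n)$ vertices and $o(n^2)$ pairs form a $4$-set with $1$ or $5$ edges together with vertices of $K$.

Let $V_0$ and $V_1$ consist of the vertices with four neighbours in $K$ and with at most one, respectively. Any other vertex spans $5$ edges with some three vertices of $K$. A non-edge in $V_0$ spans $5$ edges with two vertices of $K$, and a non-edge in $V_1$ spans $1$ edge with some two vertices of $K$. So $V_0\cup V_1$ misses $o(n)$ vertices, and each $V_i$ contains $o(n^2)$ non-edges. Since $\rho=o(1)$, both sets have size $\Omega(n)$.

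A vertex with $\Omega(n)$ neighbours and $\Omega(n)$ non-neighbours in $V_i$ lies in $\Omega(n^3)$ sets of size $4$ with $5$ edges. Hence almost every vertex is adjacent to almost all or almost none of the opposite set. As this holds on both sides, the edge density between $V_0$ and $V_1$ is $o(1)$ or $1-o(1)$. Finally, $\rho=o(1)$ excludes the second option and forces $|V_i|=n/2+o(n)$.
\end{proof}

In the next proof, the reduction to two cliques with sparse edges between them follows~\cite{BP}. We then finish with a single inclusion--exclusion count, which replaces the analysis of wrong degrees carried out there.

\begin{theorem}\label{th:43exact}
For large $n$, the extremal graphs for the $(4,3)$-problem are exactly the disjoint unions $K_x+K_y$ and their complements, where $x+y=n$ and $|(x-y)^2-3n+4|$ is as small as possible.
\end{theorem}

\begin{proof}
Let $G$ be extremal. By Theorem~\ref{th:43stab} and complementation, we may assume that $G$ is within $o(n^2)$ changes of $2K_{n/2}$. For the pattern of two loops, with $s:=p_0+p_1$, we have
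\[
8g(p)=\sum_{i=0}^1\Big[(1-p_i)^3+3p_i^2(1-p_{1-i})+6p_i(1-p_i)p_{1-i}\Big]=2-3s+6s^2-s^3-6sp_0p_1 .
\]
For $s\le1$, this is at most the convex function $2-3s+6s^2-s^3$, whose endpoint values are $2$ and $4$. For $s\ge1$, the bound $p_0p_1\ge s-1$ gives $8g\le4-(s-1)^2(s+2)$. So $8g\le4$, with equality exactly when $s=1$ and $p_0p_1=0$. This is (V).

Lemma~\ref{lm:loc}(a) now gives parts of sizes $x,y=n/2+o(n)$ such that each vertex lies in $o(n)$ wrong pairs. Both parts are cliques. Indeed, a non-edge inside a part lies in only $o(n^2)$ good sets, whereas after being added as an edge it would lie in $(\frac14+o(1))n^2$ of them.

Put $\delta:=x-y$, and note that
\[
f(\delta):=\Lambda(K_x+K_y)=x\binom y3+y\binom x3=\frac{(n^2-3n+4)^2-(\delta^2-3n+4)^2}{48}.
\]
It remains to show that the number $w$ of cross edges is zero.

Let $c$ be the number of pairs of cross edges that share a vertex. Consider a $4$-set containing $j$ cross edges. If it is split $3+1$, it is good only for $j=0$, so its indicator is at most $1-j+\binom j2$. If it is split $2+2$, it is good only for $j=1$, so its indicator is at most $j-2\binom j2+3\binom j3$. No other $4$-set is good.

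Two cross edges that share a vertex lie in $n/2+o(n)$ sets of each of the two kinds. They also lie in only $o(n)$ paths of three cross edges. Summing over all $4$-sets, we obtain
\begin{align*}
\Lambda(G)&\le f(\delta)+w\Big[(x-1)(y-1)-\binom{x-1}2-\binom{y-1}2\Big]-2\binom w2-c\Big(\frac n2-o(n)\Big)\\
&\le f(\delta)+\frac{w(n-\delta^2)}2-w^2 .
\end{align*}
Suppose that $w>0$. Extremality gives $\Lambda(G)\ge f(\delta)$, so $\delta^2<n$. Then $\Lambda(G)\le f(\delta)+n^2/16$. On the other hand, two cliques whose sizes differ by $\sqrt{3n}+O(1)$ have at least $f(\delta)+n^2/12-O(n)$ good sets. This contradicts extremality.
\end{proof}

\section{Concluding remarks}

The pairs of~\cite{BP} that we have not reproved are $(5,2)$, $(5,3)$, $(6,4)$, $(6,5)$, $(6,7)$, $(7,6)$, $(7,9)$ and $(7,10)$. We also leave untouched its inducibility results for $K_{1,3}+K_1$, $C_4+K_1$ and the $4$-cycle with a pendant edge.

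We do not know whether the term $Y/3$ can be dropped from Lemma~\ref{lm:P4}. The inequality $P\le Q$ would be sharp, since the balanced blowup of $C_5$ has $P=Q=24/125$.

\end{document}
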